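# Fooling automata in parallel with one greedy potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giliberti and Harris showed how to construct a distribution of size ε⁻²·polylog that fools a weighted automaton, deterministically, in polylogarithmic time and with Õ(nη/ε² + nησ) processors. Their proof rests on a parallel lattice approximation algorithm developed over two earlier papers. We give a short, self-contained proof with the same bounds. Its only derandomization step is a greedy choice of signs on polylogarithmically many columns, justified by the inequality cosh y ≤ exp(y²/2).

## 1. The theorem

An automaton has disjoint state sets $S_0,\dots,S_n$, each of size at most $\eta$. It reads independent random letters $R_0,\dots,R_{n-1}$, each with a given distribution on an alphabet of size at most $\sigma$. Reading the letter $b$ in state $s\in S_t$ leads to a state $sb\in S_{t+1}$. A *word on $[p,q)$* has one letter for each time $p,\dots,q-1$. Such a word $w$ takes $s\in S_p$ to a state $sw\in S_q$.

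Fix a weight function $W:S_n\to\mathbb R$. The *value* of $s\in S_t$ is
$$V(s)=\mathbb E\,W(sR_t\cdots R_{n-1}),$$
so $V=W$ on $S_n$. For $t<n$, the *confusion* of $s\in S_t$ is
$$C(s)=\max_{b,b'}\ \mathbb E\,\bigl|W(sbR_{t+1}\cdots R_{n-1})-W(sb'R_{t+1}\cdots R_{n-1})\bigr|.$$
For $s\in S_p$ and $p\le q\le n$, put
$$\Lambda_q(s)=\sum_{t=p}^{q-1}\max\{C(s') : s'\in S_t\text{ is reachable from }s\}.$$
The *total variability* of a starting state $s\in S_0$ is $\Lambda_n(s)$. (Definition 2.1 of [GH] prints the range as $1,\dots,n$. Confusion is undefined at time $n$, and their proof uses $0,\dots,n-1$, as we do.)

All algorithms are deterministic and run on a PRAM with unit-cost $+,-,\times,\div$ and comparisons. As in [GH], bit lengths are not counted, and $\tilde O$ hides polylogarithmic factors. We write $\lg$ for $\log_2$.

**Theorem 1** (Giliberti–Harris [GH, Theorems 2.2 and 5.1]). *Given the automaton, the values $V$, and $0<\varepsilon<1/2$, one can find words $w_1,\dots,w_m$ on $[0,n)$, with $m=O(\varepsilon^{-2}\log^5(n\eta\sigma/\varepsilon))$, such that*
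$$\Bigl|\frac1m\sum_{i=1}^m W(sw_i)-V(s)\Bigr|\le\varepsilon\,\Lambda_n(s)\qquad\text{for every }s\in S_0 .$$
*The algorithm uses polylogarithmic time and $\tilde O(n\eta/\varepsilon^2+n\eta\sigma)$ processors.*

Sections 3 and 4 contain the whole proof. Section 5 derives the versions in [GH] for many tests and for approximate values.

## 2. Previous work and what is new

Parallel algorithms for fooling automata grew out of work of Nisan [N], Karger and Koller [KK], and Mahajan, Ramos and Subrahmanyam [MRS]. Sivakumar [S] used them as a general derandomization tool, and Harris [H] reduced their processor count. Theorem 1 is the best bound we know in this setting, and we know of no earlier proof other than that of [GH].

That proof uses the lattice approximation theorem of Ghaffari and Grunau [GG, Theorem 1.3] as a black box. Written out, it has five layers:

1. Coarse set balancing, by a random walk whose steps are derandomized through pairwise independence (Ghaffari, Grunau and Rozhoň [GGR]).
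2. Weighted multiway partitions built from coarse balancing [GG].
3. Optimal weighted balancing, by a recursion that combines those partitions with multiplicative weights and a separate treatment of large entries [GG].
4. The reduction from lattice approximation to balancing (Motwani, Naor and Naor [MNN]).
5. Sparsification of general distributions by lattice approximation, using a prediction data structure, inside a recursion over time [GH].

**What is new is the proof.** It makes two changes.

* **One greedy lemma replaces layers 1–3.** Lemma 3 controls the sum of squares of several signed sums with a single explicit potential. Iterating it on an *arbitrary* grouping of the columns gives the balancing bound we need, Theorem 2.
* **Layer 4 disappears and layer 5 shrinks.** We use only uniform lists of words. To join two lists, we keep every prefix and choose one suffix for it. Every decision is then between two equal halves, so balancing with signs suffices, and the only data structure is an array of prefix sums.

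Beyond parallel sums and prefix sums, the proof of Theorem 1 uses no outside result. Theorem 2 is the special case of [GG, Theorem 1.2] needed here. We do not reprove their refinements for sparse matrices or row-wise $\ell_2$ norms.

Several ideas are borrowed. Contracting groups of columns while losing a factor $1+O(1/\log m)$ in variance per round is the strategy of [GG]. Greedy minimization of a pessimistic estimator is Raghavan's method [R]. Linearizing a square with an auxiliary Gaussian is classical; see [HKZ], and see [DGO] for a sequential derandomization of bounds on quadratic forms. Doubling the time interval is standard in this area. Choosing an index one bit at a time comes from [GH], as does measuring error through $V$, which they adapt from [BRRY].

## 3. Balancing a matrix

Put $k=1+\lceil\lg\eta\rceil$, so that $k\ge\ln(e\eta)$.

**Theorem 2.** *Given a real $\eta\times m$ matrix $A$, one can find $x\in\{-1,1\}^m$ with*
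$$\Bigl|\sum_i A_{si}x_i\Bigr|\le 5\sqrt{km}\,\max_i|A_{si}|\qquad\text{for every row }s,$$
*using polylogarithmic time and $O(\eta m)$ processors.*

We will repeatedly replace a small group of columns by one signed sum of them. Doing this to each group separately can multiply a row's sum of squares by about $k$, and this loss would compound. Treating many groups together makes the loss additive.

**Lemma 3** (contraction). *Let $0<\delta\le1/2$ and $B>0$. Suppose the columns of a matrix $A$ with $\eta$ rows are split into $g\le r$ groups $G_1,\dots,G_g$ of at most $r$ columns each, and*
$$\sum_{i\in G_j}A_{si}^2\le B\qquad\text{for all }s,j.$$
*Then, with $O(\eta)$ processors and in time $k\cdot\operatorname{poly}(r)$, one can find signs $x_i$ such that*
$$\sum_{j=1}^g\Bigl(\sum_{i\in G_j}A_{si}x_i\Bigr)^2\le\Bigl((1+\delta)g+\frac{2k}{\delta}\Bigr)B\qquad\text{for all }s.$$

*Proof.* Rescale so that $B=\delta$. Let $Z$ be a standard Gaussian. For $z\in\mathbb R$ and $0\le v<1$, define
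$$\psi(z,v)=\mathbb E\,e^{zZ+vZ^2/2}=\frac1{\sqrt{1-v}}\exp\frac{z^2}{2(1-v)}.$$
The second equality follows by completing the square. Since $\cosh y\le e^{y^2/2}$, whenever $\alpha^2\le v$ we have
$$\frac{\psi(z+\alpha,v-\alpha^2)+\psi(z-\alpha,v-\alpha^2)}2=\mathbb E\Bigl[e^{zZ+(v-\alpha^2)Z^2/2}\cosh(\alpha Z)\Bigr]\le\psi(z,v).\tag{1}$$

Fix the signs one at a time. Let $z_{sj}$ be the sum of $A_{si}x_i$ over the columns of $G_j$ already signed. Let $v_{sj}$ be the sum of $A_{si}^2$ over the other columns of $G_j$. Our potential is
$$\Phi=\sum_s\prod_{j=1}^g\psi(z_{sj},v_{sj}).$$
Initially $\Phi\le\eta(1-\delta)^{-g/2}$. Signing a column changes only one factor in each product. By (1), the average of the two possible new values of $\Phi$ is at most the old value.

Estimate both new values from below, to within a factor $1+r^{-2}$, and take the sign with the smaller estimate. There are at most $r^2$ steps, so $\Phi$ grows by a factor of at most $e$ in total.

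At the end every $v_{sj}$ is zero. Hence, for each row $s$,
$$\exp\Bigl(\frac12\sum_j z_{sj}^2\Bigr)\le\Phi\le e\eta\,(1-\delta)^{-g/2}.$$
Since $-\ln(1-\delta)\le\delta+\delta^2$ for $\delta\le1/2$, we get $\sum_jz_{sj}^2\le(\delta+\delta^2)g+2k$. This is the claimed bound with $B=\delta$.

For the cost, note that $v_{sj}\le1/2$ throughout, and $z_{sj}^2\le r/2$ by Cauchy–Schwarz. So $\operatorname{poly}(r)$ terms of the power series for $(1-v)^{-1/2}$ and $\exp$ give the required estimates. The rescaling just multiplies $z^2$ and $v$ by $\delta/B$. In each step, one processor per row evaluates that row's product, and the products are summed in time $O(k)$. ∎

*Proof of Theorem 2.* Divide each nonzero row by its largest absolute entry. The claim is trivial for $m<4$, so let $m\ge4$. Set
$$\delta=1/\lceil\lg m\rceil,\qquad r=2k/\delta^2,$$
and choose the integer $d$ with $r^d\le m<r^{d+1}$. As $r$ is an integer and $r\ge8$, we have $d\delta\le1/3$.

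Split the columns, as evenly as possible and otherwise arbitrarily, into $r^d$ groups. Each group has at most $r$ columns. On each group, every row has sum of squares at most $B=2m/r^d$.

In one round, gather the groups into bundles of $r$ groups, and apply Lemma 3 with $g=r$ to all bundles in parallel. Replace each group by its signed sum. Each bundle thereby becomes a new group of $r$ columns. The number of groups is divided by $r$ and, since $2k/\delta=\delta r$, the bound $B$ becomes $(1+2\delta)rB$.

After $d$ rounds one group remains, with
$$B=2m(1+2\delta)^d\le2e^{2/3}m\le4m.$$
Apply Lemma 3 once more, with $g=1$ and with $1/2$ in place of $\delta$. This leaves a single column whose entries have squares at most $(3/2+4k)\cdot4m\le25km$.

That column is $Ax$, where $x_i$ is the product of the $d+1$ signs given to column $i$ and to the columns that successively absorbed it. Both $r$ and $d$ are polylogarithmic, and each round has at most $m$ bundles. This gives the stated cost. ∎

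## 4. Proof of Theorem 1

For $s\in S_t$ with $t<n$, we have $V(s)=\mathbb E\,V(sR_t)$. Any two values $V(sb)$ and $V(sb')$ differ by at most $C(s)$, so $|V(sb)-V(s)|\le C(s)$. Summing along a path gives
$$|V(sw)-V(s)|\le\Lambda_q(s)\qquad\text{for }s\in S_p\text{ and }w\text{ on }[p,q).\tag{2}$$
Every state reachable from $sa$ is reachable from $s$. So, for $p\le u\le q$,
$$\Lambda_u(s)+\Lambda_q(sa)\le\Lambda_q(s)\qquad\text{for }s\in S_p\text{ and }a\text{ on }[p,u).\tag{3}$$

Call a list of words on $[p,q)$, with repetitions allowed, *$\theta$-good* if a uniformly random entry $w$ satisfies
$$|\mathbb E_wV(sw)-V(s)|\le\theta\,\Lambda_q(s)\qquad\text{for every }s\in S_p.$$
We need a short $\varepsilon$-good list on $[0,n)$. The *product* of a list $(a_i)$ on $[p,u)$ and a list $(b_j)$ on $[u,q)$ is the list of all concatenations $a_ib_j$.

**Lemma 4.** *The product of two $\theta$-good lists is $\theta$-good.*

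*Proof.* By the triangle inequality, goodness and (3),
$$\begin{aligned}|\mathbb E_{a,b}V(sab)-V(s)|&\le\mathbb E_a\bigl|\mathbb E_bV(sab)-V(sa)\bigr|+|\mathbb E_aV(sa)-V(s)|\\&\le\theta\,\mathbb E_a\Lambda_q(sa)+\theta\Lambda_u(s)\le\theta\Lambda_q(s).\qquad∎\end{aligned}$$

We store each word $w$ with its transition table $s\mapsto sw$. A run of equal words may be stored as one word and a count. Put $\rho=5\sqrt{k/m}$.

**Lemma 5** (thinning). *Let $a_1,\dots,a_m$ be words on $[p,u)$, and let $b_1,\dots,b_M$ be words on $[u,q)$, stored as $K$ runs. Suppose $M$ is a power of two and the product of the lists is $\theta$-good. Then one can find indices $j_1,\dots,j_m$ such that the list $(a_ib_{j_i})_{i\le m}$ is $(\theta+\rho\lg M)$-good. This takes time $\operatorname{polylog}(\eta mM)$ with $O(\eta(m+K))$ processors.*

*Proof.* Each $i$ keeps an interval $J_i$ of candidate indices, initially $\{1,\dots,M\}$. For $s\in S_p$, let $f_{si}(J)$ be the average of $V(sa_ib_j)$ over $j\in J$, and put
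$$F_s=\frac1m\sum_i f_{si}(J_i).$$
Initially $F_s$ is the average of $V(sw)$ over the product list.

Split each $J_i$ into halves $J_i^+$ and $J_i^-$, and define the matrix $A$ by
$$A_{si}=\tfrac12\bigl(f_{si}(J_i^+)-f_{si}(J_i^-)\bigr),\qquad\text{so that}\qquad f_{si}(J_i^\pm)=f_{si}(J_i)\pm A_{si}.$$
By (2), $|A_{si}|\le\Lambda_q(s)$. Take signs $x_i$ from Theorem 2, and let each $i$ keep the half indicated by $x_i$. Then $F_s$ changes by
$$\frac1m\Bigl|\sum_iA_{si}x_i\Bigr|\le\rho\,\Lambda_q(s).$$
After $\lg M$ rounds each interval is a single index $j_i$, and $F_s$ is the average over the new list. This proves the error bound.

To compute the matrices, first find, for each $s'\in S_u$, the prefix sums of $j\mapsto V(s'b_j)$ at the ends of the $K$ runs. One processor can then obtain any $f_{si}(J)$ by looking up $s'=sa_i$ and locating the two ends of $J$ among the runs by binary search. The product list is never written down. ∎

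*Proof of Theorem 1.* Let $h=\lceil\lg n\rceil$. Choose $m$ to be the least power of two for which
$$(h+1)(L+1)\rho\le\varepsilon,\qquad\text{where }L=\lceil\lg(\sigma m)\rceil\text{ and }\rho=5\sqrt{k/m}.$$
The condition reads $m\ge25k(h+1)^2(L+1)^2/\varepsilon^2$, so $m=O(\varepsilon^{-2}\log^5(n\eta\sigma/\varepsilon))$.

*Single letters.* For each $t$, round the cumulative probabilities of $R_t$ down to multiples of $2^{-L}$. This gives a list of $2^L$ letters, stored as at most $\sigma$ runs. The frequency $\tilde\pi_b$ of each letter $b$ is within $2^{-L}$ of its probability $\pi_b$. By (2), the error of this list at $s\in S_t$ is
$$\Bigl|\sum_b(\tilde\pi_b-\pi_b)\bigl(V(sb)-V(s)\bigr)\Bigr|\le\sigma2^{-L}\Lambda_{t+1}(s)\le\rho\,\Lambda_{t+1}(s).$$
Apply Lemma 5 with $m$ empty words as prefixes. We obtain an $(L+1)\rho$-good list of $m$ letters on $[t,t+1)$.

*Merging.* Pair up adjacent time intervals, carrying over an unpaired one. For each pair, in parallel, thin the product of the two lists by Lemma 5 with $M=K=m$. By Lemmas 4 and 5, if all lists were $\theta$-good before this round, they are all $(\theta+\rho L)$-good after it.

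After $h$ rounds we have one list of $m$ words on $[0,n)$. It is $(h+1)(L+1)\rho$-good, and hence $\varepsilon$-good. Since $V=W$ on $S_n$, this is the required inequality.

*Cost.* The $n$ single-letter steps use $O(\eta(m+\sigma))$ processors each. The $n-1$ merges use $O(\eta m)$ each, including the composition of transition tables. Copying words uses $O(nm)$ processors per round. The total is $O(n\eta(m+\sigma))=\tilde O(n\eta/\varepsilon^2+n\eta\sigma)$, and each of the $h+1$ stages takes polylogarithmic time. ∎

## 5. The other forms of the theorem

### Many tests

**Corollary 6** ([GH, Theorem 1.1]). *Suppose $\ell$ automata read the same $n$ independent bits in the same order. Suppose each has at most $\eta$ states per time and total variability at most $\lambda$. Then one can find a distribution of size $\varepsilon^{-2}\operatorname{polylog}(n\ell\eta/\varepsilon)$ that fools all of them to error $\varepsilon\lambda$. This takes polylogarithmic time and $\tilde O(n\ell\eta/\varepsilon^2+n\ell\eta^\omega)$ processors, where $\omega$ is the exponent of parallel matrix multiplication.*

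*Proof.* For one automaton with one-step transition matrices $T_t$, the vector of values on $S_t$ is $T_t\cdots T_{n-1}W$. A parallel prefix computation finds all these products with $O(n)$ matrix multiplications in $O(\log n)$ rounds. Do this for each automaton, and apply Theorem 1 to their disjoint union. ∎

The simplified statement in [GH] calls $\lambda$ a "Lipschitz value". We read it as a bound on total variability, which is what their formal theorem gives. The sum of the single-bit Lipschitz constants is one such bound.

The largest single-bit constant would not do. For uniform bits, put $X=\sum_tR_t$ and take the tests $\max\{0,\min\{X-i,\,j-X\}\}$ for integers $0\le i<j\le n$. Each is 1-Lipschitz in every bit. A distribution on $K=\operatorname{polylog}n$ points gives mean zero to one of these tests with $j-i=\Omega(\sqrt n/K)$ and with $i,j$ within $\sqrt n$ of $n/2$. The true mean of that test is $\Omega(\sqrt n/K^2)$, which is unbounded.

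### Approximate values

**Corollary 7** ([GH, Theorem 5.3]). *If only values $\hat V$ with $|\hat V-V|\le\beta$ are given, Theorem 1 holds with error $\varepsilon\Lambda_n(s)+3\beta n$.*

*Proof.* Set $\hat V=W$ on $S_n$ and run the same algorithm with $\hat V$. If $n=1$, the only values it reads are those of $W$, so assume $n\ge2$.

For $s\in S_p$, put $\Lambda'_q(s)=\Lambda_q(s)+\beta(q-p)$. Redefine $\theta$-good to mean
$$|\mathbb E_w\hat V(sw)-\hat V(s)|\le\theta\Lambda'_q(s)+2\beta(q-p).$$
The three facts used in Section 4 carry over:

* The true distribution of each letter is $0$-good.
* For $q>p$, every $\hat V(sw)$ lies within $\Lambda'_q(s)$ of $V(s)$. This replaces (2) in the rounding step and in Lemma 5.
* $\Lambda'$ satisfies (3), and the term $2\beta(q-p)$ is additive over adjacent intervals. This gives Lemma 4.

So the output is $\varepsilon$-good in the new sense. Its error relative to $V(s)$ is at most
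$$\varepsilon\bigl(\Lambda_n(s)+\beta n\bigr)+2\beta n+\beta\le\varepsilon\Lambda_n(s)+3\beta n.\qquad∎$$
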